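\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Minimal classifying spaces and Thompson groups]{Minimal classifying spaces for the subgroups of finite index in generalised Thompson groups of type $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of finite index in the generalised Thompson group $F_{n,\infty}$. For $n\geq 4$ we construct a $K(H,1)$ with exactly $n(n-1)^{j-1}$ cells in every dimension $j\geq 1$, and show that none has fewer. This determines the deficiency and all partial Euler characteristics of $H$. For $n=2$ we obtain a $K(H,1)$ with at most four cells in each dimension.
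\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$ the generalised Thompson group
$$F_{n,\infty}=\langle x_0,x_1,\ldots \mid x_i^{x_j}=x_{i+n-1}\hbox{ for } i>j\geq 0\rangle$$
is of type $F_\infty$ \cite{Brown}, and $F_{2,\infty}$ is Thompson's group $F$. Its subgroups of finite index correspond to the subgroups of finite index in its abelianisation $\Z^n$. They need not be isomorphic to the whole group \cite{BW,BCR}. This paper asks how many cells are needed in a classifying space for such a subgroup $H$.

A covering space has a number of cells proportional to the index. Kochloukova \cite{K} proved that much less is needed. She showed that the minimal number of generators $d(H)$ is bounded in terms of $n$ alone, and that so is the number of relations. For $n=2$ she found a $K(H,1)$ with $1,5,12$ cells in dimensions $0,1,2$ and at most $8j-4$ cells in dimension $j\geq3$. Zaremsky's computation of the $\Sigma$-invariants \cite{Z}, combined with her argument, gives for all $n$ and $j$ a bound on the number of $j$-cells which is independent of $H$ but not explicit. For $n=2$ Golan Polak \cite{Golan} proved that $d(H)=2$. Our main result gives the exact number of cells in all dimensions at once.

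\medskip
{\bf Theorem A.} {\it Let $n\geq 4$ and let $H$ be a subgroup of finite index in $F_{n,\infty}$. Then there is a $K(H,1)$ complex with one vertex and exactly $n(n-1)^{j-1}$ cells in each dimension $j\geq 1$. No $K(H,1)$ complex has fewer cells in any dimension.}

\medskip
Following \cite{K}, let $\chi_m(H)$ be the infimum of $\sum_{i\leq m}(-1)^{m-i}\alpha_i$ over the $K(H,1)$ complexes with finite $m$-skeleton, where $\alpha_i$ is the number of $i$-cells. The deficiency $def(H)$ is the maximum, over finite presentations, of the number of generators minus the number of relations. It is known that these invariants grow sublinearly in the index \cite{K,Z}. For $n\geq4$ they are in fact constant.

\medskip
{\bf Corollary.} {\it If $n\geq4$ and $H$ has finite index in $F_{n,\infty}$, then $H$ has a presentation with $n$ generators and $n(n-1)$ relations, $def(H)=n(2-n)$, and $\chi_m(H)=(n-1)^m$ for all $m\geq0$.}

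\medskip
We have not been able to decide whether Theorem A holds for $n=2$ and $n=3$. In these cases our methods give the lower bound, the upper bound in dimension one, and for $n=2$ an upper bound within two of the lower bound.

\medskip
{\bf Theorem B.} {\it Let $n\geq2$ and let $H$ have finite index in $F_{n,\infty}$. Then $H_j(H,\Z)$ is free abelian of rank $n(n-1)^{j-1}$ for $j\geq1$, and $d(H)=n$. If $n=2$, there is a $K(H,1)$ with one vertex, three edges and four cells in each dimension $j\geq2$.}

\medskip
To prove Theorem A we find a normal subgroup $G$ of $H$ with quotient $\Z^{n-2}$ and an endomorphism $\varphi$ of $G$ such that $\varphi^2$ is conjugate to $\varphi$. Such conjugacy idempotents underlie the work of Freyd and Heller \cite{FH} and of Brown and Geoghegan \cite{BG} on $F$. We build a minimal resolution for $G$ one degree at a time. Some of its generators express the idempotence of $\varphi$. Modulo these, the remaining syzygies can be merged two at a time, because $\varphi$ repeatedly gives them large stabilisers.

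Several ingredients have earlier sources. Merging relators that lie in commuting subgroups is a familiar device for shortening presentations, see for example \cite{GKKL}. The homology products in Section \ref{homology} are modelled on Brown's \cite{Brown2}. The generation lemma in Section \ref{generation} uses the sparse translates of Neumann and Neumann \cite{NN}; a different criterion for generating $F_{n,\infty}$ is given in \cite{GoS}. Lemma \ref{swan} is a variant of the Forster--Swan theorem \cite{Swan}.

\section{Preliminaries on $F_{n,\infty}$}\label{prelim}

We write $F_n$ for $F_{n,\infty}$. Maps and groups act on the left, $[x,y]=xyx^{-1}y^{-1}$, and $\nc{\;}$ denotes normal closure. A \emph{PL map} is an increasing homeomorphism between intervals with endpoints in $\Z[1/n]$, with finitely many breakpoints, all in $\Z[1/n]$, and with slopes powers of $n$. Then $F_n$ is the group of PL maps of $[0,1]$. Let $\lambda,\rho:F_n\to\Z$ be the logarithms to base $n$ of the slopes at $0$ and $1$, and put
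$$B=\ker\lambda\cap\ker\rho,\qquad N=[F_n,F_n].$$
We use the following facts.

\begin{enumerate}
\item[(P1)] There is a PL map $[p,q]\to[p',q']$ if and only if the two lengths are congruent modulo $(n-1)\Z[1/n]$. The group $F_n[p,q]$ of PL maps of $[p,q]$ is isomorphic to $F_n$ \cite{Brown,BiS}.
\item[(P2)] $N$ is simple, $F_n/N\simeq\Z^n$ and $B/N\simeq\Z^{n-2}$. Every subgroup of finite index contains $N$ \cite{Brown}.
\item[(P3)] $F_n$ has no non-abelian free subgroup and satisfies no law \cite{BS}.
\item[(P4)] A subgroup $S\geq N$ is of type $F_\infty$ if no non-zero character $r\lambda+r'\rho$ with $r,r'\geq0$ vanishes on $S$. This is \cite[Thm.~A]{Z} together with the Bieri--Renz criterion \cite[Thm.~1.1]{BGK}.
\end{enumerate}

For an open interval $J\subseteq(0,1)$ let $N(J)$ consist of the elements of $N$ supported in a compact subset of $J$. By (P1) every element of $B$ is conjugate into $J$, so every coset of $N$ in $B$ has a representative supported in $J$. It follows that any compact subset of $(0,1)$ can be moved into $J$ by an element of $N$ fixing pointwise a given compact subinterval of $J$. Since homology commutes with direct limits, $N(J)\to N$ is an isomorphism in integral homology. In particular $N(J)$ is perfect. If $J=(p,q)$ with $p,q\in\Z[1/n]$, then $N(J)$ is therefore the commutator subgroup of $F_n[p,q]$; so it is simple and satisfies no law.

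If $J_1\cap J_2\neq\emptyset$ then
\begin{equation}\label{frag}
N(J_1\cup J_2)=\langle N(J_1),N(J_2)\rangle .
\end{equation}
Indeed, unless one interval contains the other, any element of the left hand side is conjugated into $N(J_2)$ by an element of $N(J_1)$.

\section{Preliminaries on homology}\label{homology}

All homology is integral. If $w_1,w_2$ are homology classes of two commuting subgroups, $w_1\times w_2$ denotes their product in the homology of the ambient group. A group element also stands for its class in $H_1$. A product vanishes if one factor is an element of a perfect subgroup that commutes with the subgroups carrying the other factors.

\begin{lemma}\label{product}
Let $N\leq S\leq F_n$. Suppose $Z\leq S$ maps isomorphically onto $S/N$ and fixes an open interval $J$ pointwise. Then $Z\times N(J)\to S$ is an isomorphism in homology. Such $Z$ and $J$ exist, and $F_n$ acts trivially on $H_*(S)$.
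\end{lemma}

\begin{proof}
The first claim follows by comparing Lyndon--Hochschild--Serre spectral sequences. A basis of $F_n/N$ can be lifted to elements with small disjoint supports. They generate an abelian group $Z_0$ fixing some $J$ pointwise, and we take $Z=Z_0\cap S$. Finally $F_n=Z_0N$, and $Z_0$ centralises $Z\times N(J)$.
\end{proof}

The Squier complex of the semigroup presentation $\langle x\mid x^n=x\rangle$ is a topological monoid. The component containing $x^r$, $r\geq1$, is a $K(F_n[0,r],1)$, and the product induces juxtaposition of PL maps \cite{GS,Farley}. There are $n-1$ such components, besides the empty word. The cellular chain complex is the free ring $\mathcal T=\Z\langle x,X\rangle$, with $x$ in degree $0$, $X$ in degree $1$ and $\partial X=x^n-x$. The elements $v_i=x^iX-Xx^i$ are cycles, and a triangular change of basis gives
$$\mathcal T=\bigoplus_{i=0}^{n-1}\Z x^i\ \oplus\ \big(X\mathcal T\oplus(\partial X)\mathcal T\big)\ \oplus\ \bigoplus_{i=1}^{n-1}v_i\mathcal T .$$
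The middle term is an acyclic subcomplex. Hence
\begin{equation}\label{squier}
H_*(\mathcal T)=\bigoplus_{i=0}^{n-1}\Z x^i\oplus\bigoplus_{i=1}^{n-1}v_iH_*(\mathcal T),
\end{equation}
and multiplication by $v_i$ is split injective. We recover the known fact \cite{Stein,GS2} that $H_j(F_n)$ is free of rank $n(n-1)^{j-1}$ for $j\geq1$. By Lemma \ref{product}, if $S\geq N$ and $S/N\simeq\Z^r$, then $H_*(S)$ is free abelian with Poincar\'e series
\begin{equation}\label{series}
\frac{(1+z)^{r+1-n}}{1-(n-1)z}.
\end{equation}

\begin{lemma}\label{gv}
Let $c\in(0,1)\cap\Z[1/n]$ and let $\delta$ be a small power of $1/n$. Let $\beta,\alpha\in N$ be supported in $[c-\delta,c]$ and $[c,c+\delta)$ respectively, each with slope $n^{\pm1}$ at $c$. Let $J$ be an open interval whose closure lies between the support of $\alpha$ and $c+\delta$. Then $w\mapsto\beta\times\alpha\times w$ is a split injection $H_*(N(J))\to H_{*+2}(N)$.
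\end{lemma}

\begin{proof}
By Lemma \ref{product}, $H_*(N(J))$ is a direct summand of $H_*(F_n[c,c+\delta])$. Cap product with the logarithm of the slope at $c$ takes $\alpha\times w$ to $\pm w$. So $w\mapsto\alpha\times w$ is a split injection into $H_*(F_n[c,c+\delta])$.

The loop $v_1$ at $x^2$ represents an element $e\in F_n[c-2\delta,c]$ with slope $n^{\pm1}$ at $c$. By (\ref{squier}), $w\mapsto e\times\alpha\times w$ is a split injection into $H_*(F_n[c-2\delta,c+\delta])$. Write $e=e'\beta^{\pm1}$ with $e'$ trivial near $c$. Then $\alpha\in N(J')$ for an interval $J'$ disjoint from $J$ and from the support of $e'$, so $e'\times\alpha\times w=0$. Thus our split injection is $w\mapsto\pm\beta\times\alpha\times w$. It factors through $H_*(N((c-2\delta,c+\delta)))\simeq H_*(N)$.
\end{proof}

\section{A generation lemma}\label{generation}

\begin{lemma}\label{gen}
There is an integer $\ell=\ell(n)$ with the following property. Let $f,v\in F_n$ have no common fixed point in $(0,1)$. Let $x\in\Z[1/n]\cap(0,1)$ be such that $f(y)>y$ for all $y\in(0,x]$ and $v$ is trivial on $D=(f^{-\ell}x,f^{\ell}x)$. Then there is $k\in N(D)$ such that $kf$ and $f$ have the same fixed points and
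$$\langle f,[k,f]v\rangle\geq N.$$
If $v$ is trivial on $(0,f^\ell x)$, then $k$ can be chosen to depend only on $x$ and the restriction of $f$ to that interval.
\end{lemma}

\begin{proof}
All intervals chosen below have endpoints in $\Z[1/n]$. Pick $x'\in(x,fx)$ and put $J_1=(x,fx)$, $J_2=(x',fx')$. Choose open intervals $J_i'$ with closure in $J_i$ such that $J_2'$ meets both $J_1'$ and $fJ_1'$. The $f$-translates of $J_1'$ and $J_2'$ cover an interval $O=(0,e)$.

Take generators of $F_n[\overline{J_i'}]$ and multiply them by elements with disjoint supports in $J_i\setminus\overline{J_i'}$ so that the products lie in $N$. These products generate a group containing $N(J_i')$. As $N(J_i)$ is perfect, $N(J_i')$ lies in a subgroup generated by finitely many commutators of elements of $N(J_i)$. Up to PL maps there are finitely many pairs $(J_i,J_i')$, so the number of commutators can be taken to depend only on $n$. List them, for both values of $i$, as $[k_{2i-1},k_{2i}^{-1}]$, $1\leq i\leq h-2$. Add four elements $k_{2h-3},\ldots,k_{2h}\in N(J_1')$ to be chosen later. Put
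$$r_i=10\cdot2^i,\qquad r=r_{2h}+3,\qquad \ell=2r,\qquad k=\prod_{i=1}^{2h}f^{r_i}k_if^{-r_i}.$$
The element $k$ is supported in a disjoint union of intervals $J$ with $fJ\cap J=\emptyset$. So $kf$ has the same fixed points as $f$. Let $w=[k,f]v$ and $Y=\langle f,w\rangle$. Then $Y$ fixes no point of $(0,1)$.

The element $[k,f]$ is a product of blocks; the $i$th consists of $k_i$ translated by $f^{r_i}$ and $k_i^{-1}$ translated by $f^{r_i+1}$. Let $s=r_{2i-1}$ and $s'=r_{2i}+1$. Since $r_a+r_b$ determines $\{a,b\}$, exactly one piece of $f^{-s}[k,f]f^{s}$ overlaps a piece of $f^{-s'}[k,f]f^{s'}$. Therefore
$$[f^{-s}wf^s,f^{-s'}wf^{s'}]=[k_{2i-1},k_{2i}^{-1}]\,j_i,\qquad j_i=[f^{-s}vf^s,f^{-s'}vf^{s'}].$$
Here $j_i$ is trivial on $(f^{-r}x,f^rx)$ and independent of $k$. Hence for $\nu\in N(J_i')$ the group $Y$ contains $\nu j$ for some $j\in\langle j_1,\ldots,j_h\rangle$. So $Y\cap N(J_i')$ is normal in $N(J_i')$. We claim it is non-trivial for some $i$.

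In general, (P3) gives a non-trivial word $\omega$ with $\omega(j_{h-1},j_h)=1$. Since $N(J_1')$ satisfies no law, we can choose the last four $k_i$ so that $\omega$ does not vanish on the corresponding two commutators. This proves the claim.

If $v$ is trivial on $(0,f^\ell x)$, take instead the last four $k_i$ to be trivial. Now all the $j_i$ are supported to the right of $f^rx$. The group $Y$ is not abelian, so it contains some $y\in N\setminus\{1\}$. Its orbits accumulate at $0$, so after conjugation the right end of the support of $y$ lies in some $J_i'$. Choose an open interval $U$ just left of this point with $yU\cap U=\emptyset$ and $U\cup yU\subseteq J_i'$. For $1\neq\nu\in N(U)$ we have $[\nu j,y]=[\nu,y]$, a non-trivial element of $Y\cap N(J_i')$. The claim follows again.

By simplicity $Y$ contains one of the $N(J_i')$, and then both, because $J_1'$ meets $J_2'$. By (\ref{frag}), $Y\geq N(O)$. The $Y$-translates of $O$ exhaust $(0,1)$, so $Y\geq N$.
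\end{proof}

\section{A subgroup with a conjugacy idempotent}\label{subgroup}

In this section $n\geq3$. Let $m_0(y)=(y+n-1)/n^2$ and $[p,q]=m_0[0,1]$. For a PL map $m:[0,1]\to[p,q]$ let $\varphi_m(f)$ be $mfm^{-1}$, extended by the identity. Since $p\in(n-1)\Z[1/n]$, the map $m$ agrees on each compact subset of $(0,1)$ with an element of $N$. So $\varphi_m$ preserves $N$, and induces the identity on $B/N$ and on $H_*(S)$ for $N\leq S\leq B$.

Fix $t\in F_n$ and a small $\eta>0$ such that
\begin{itemize}
\item $\lambda(t)=\rho(t)=1$, $t(y)>y$ on $(0,p]$, and $t(y)<y$ on $[q,1)$;
\item $t=m_0$ on $[p,q+\eta]$, and $t$ has slope $1/n$ just left of $p$;
\item $\varphi_{m_0}(t)\in N$.
\end{itemize}
The last condition is arranged by multiplying $t$ by an element of $B$ supported in a fundamental domain of $t$ near $0$.

\begin{lemma}\label{reduction}
Every subgroup $H$ of finite index in $F_n$ has a normal subgroup with quotient $\Z^{n-2}$ that is isomorphic to $\langle N,t,g\rangle$ for some $g\in B\setminus N$.
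\end{lemma}

\begin{proof}
The lattice $H/N$ has a basis containing the classes of an element $g\in B$ and of an element $t_0$ with $\lambda(t_0),\rho(t_0)>0$. It suffices to show that $\langle N,t_0,g\rangle\simeq\langle N,t,g\rangle$. We use the kind of conjugation found in \cite{BW,BCR}.

For small $x\in\Z[1/n]$, (P1) gives a PL map $[t_0^{-1}x,x]\to[t^{-1}x,x]$. Extend it equivariantly towards $0$, do the same near $1$, and use the identity in between. The resulting homeomorphism $\omega$ agrees on each compact subset of $(0,1)$ with an element of $B$. So it normalises $N$ and acts trivially on $B/N$, and $t_1=\omega t_0\omega^{-1}\in tB$. If $k\in B$ is supported in a fundamental domain of $t_1$ near $0$, then a further conjugation by $\prod_{i\geq0}t_1^{-i}kt_1^i$ changes $t_1N$ to $k^{-1}t_1N$. Hence we can arrange $t_1\in tN$.
\end{proof}

From now on fix $g\in B\setminus N$ and put
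$$G=\langle N,t,g\rangle,\qquad G_0=\langle N,g\rangle,\qquad L=\langle N,t\rangle .$$
By (P4), $G$ is of type $F_\infty$.

\begin{lemma}\label{setup}
There are a PL map $m:[0,1]\to[p,q]$ and an element $a\in tgN$ such that $\varphi=\varphi_m$ and $u=\varphi(t)^{-1}t$ have the following properties.

a) $\varphi(L)\leq N$, $\varphi(G)\leq G_0$ and $\varphi^2(f)=t\varphi(f)t^{-1}$ for all $f$. Moreover $\bigcup_it^{-i}\varphi(L)t^i=N$ and $\bigcup_it^{-i}\varphi(G)t^i=G_0$, so $G$ is an ascending HNN extension of $\varphi(G)$ with stable letter $t$.

b) $u$ is trivial on $[m(p),m(q+\eta)]$ and has slope $1/n$ just left of $m(p)$. In particular $u$ centralises $\varphi^2(G)$.

c) $G=\langle a,\varphi(a)\rangle$ and $L=\langle u,aua^{-1}\rangle$.
\end{lemma}

\begin{proof}
Choose $\epsilon\in\Z[1/n]$, $\epsilon>0$, with $t(\epsilon)<p$, $t(1-\epsilon)>q$ and $1-\epsilon>q+\eta$. Consider any $m=\kappa m_0$ with $\kappa\in N((p,m_0(\epsilon)))$. Then $m=m_0$ on $[\epsilon,1]$, and a) follows from the properties of $t$. On $[p,q]$ we have $u=mt^{-1}$, which gives b). The fixed points of $u$ in $(0,1)$ are the points $m(y)$ with $m(y)=t(y)$, so they lie in $[m_0(\epsilon),m_0(1-\epsilon)]$. Near $0$ we have $u=t$, on a neighbourhood independent of $\kappa$.

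Let $0<\delta<\epsilon/n$ be in $\Z[1/n]$, and put $\delta'=n^{-2\ell-2}\delta$ and $D=m_0[\delta',\delta]$. Choose $a_0\in tgN$ such that
\begin{itemize}
\item $a_0(y)=ny$ on $[0,\delta]$ and $a_0(y)=p+n(y-p)$ on $D$;
\item $a_0(m_0(\epsilon))>m_0(1-\epsilon)$;
\item $a_0$ has a unique fixed point $c$ in $(0,1)$, and $m_0(1-\epsilon)<c<q$.
\end{itemize}
The class of $a_0$ modulo $N$ is adjusted on a fundamental domain near $1$.

For every $\kappa$, the elements $u$ and $v=a_0ua_0^{-1}u^{-1}$ have no common fixed point in $(0,1)$, and $v$ is trivial on a neighbourhood of $0$ independent of $\kappa$. The last part of Lemma \ref{gen} gives $k\in N((0,\delta'))$, independent of $\kappa$, with $\langle u,[k,u]v\rangle\geq N$. We take $k$ supported so close to $0$ that $u$ and $a_0$ agree there. Put $a=ka_0$; it has the same fixed points as $a_0$. Then $aua^{-1}u^{-1}=[k,u]v$. Since $u\in tN$, we get $L=\langle u,aua^{-1}\rangle$ for every $\kappa$.

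It remains to choose $\kappa$. The element $a_1=\varphi_{m_0}(a)$ agrees with $a$ on $D$. Its only fixed point in $(p,q)$ is $m_0(c)$, and $m_0(c)<m_0(1-\epsilon)<c$. So Lemma \ref{gen} applies to $f=a$, $v'=a_1a^{-1}$ and $x=m_0(n^{\ell+1}\delta')$. It gives $\kappa\in N$ supported in $D$ with $\langle a,[\kappa,a]v'\rangle\geq N$. For this $\kappa$ we have $\varphi(a)a^{-1}=\kappa a_1\kappa^{-1}a^{-1}=[\kappa,a]v'$. Since $a\in tgN$ and $\varphi(a)\in gN$, we conclude that $G=\langle a,\varphi(a)\rangle$.
\end{proof}

By (\ref{series}) the ranks $s_j$ of $H_j(G_0)$ and $b_j$ of $H_j(G)$ are given by
\begin{equation}\label{sb}
\sum_js_jz^j=\frac1{(1-(n-1)z)(1+z)^{n-2}},\qquad b_j=s_j+s_{j-1}.
\end{equation}
By Lemma \ref{product}, $H_*(G_0)$ is a direct summand of $H_*(G)$. Define
$$\Theta:H_j(G)\to H_{j+1}(G),\qquad \Theta(w)=u\times\varphi^2_*(w).$$

\begin{prop}\label{theta}
The map $\varphi_*$ is an idempotent on $H_j(G)$ with image $H_j(G_0)$, and its kernel has rank $s_{j-1}$. The map $\Theta$ is split injective, and $\Theta H_j(G)+H_{j+1}(G_0)=H_{j+1}(G)$.
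\end{prop}

\begin{proof}
As $\varphi(G)\leq G_0$ and $\varphi_*$ is the identity on $H_*(G_0)$, the first claim is clear.

Choose $t_L$ and $t_R$ with small supports at $0$ and $1$ respectively, with $\lambda(t_L)=\rho(t_R)=1$ and $\varphi(t_L),\varphi(t_R)\in N$. Then $t'=t_Lt_R\in tN$. Choose an interval $J$ near $0$ to the right of the support of $t_L$, and change $g$ modulo $N$ so that its support lies between $J$ and the support of $t_R$. Lemma \ref{product} gives
$$H_*(G_0)=H_*(N(J)\times\langle g\rangle),\qquad H_*(G)=H_*(G_0)\oplus\big(t'\times H_*(G_0)\big).$$
The same lemma, with $Z=\langle u,\varphi^2(g)\rangle$, shows that $\Theta$ maps $H_j(G_0)$ isomorphically onto a complement of $H_{j+1}(G_0)$. So it suffices to show that $\Theta$ is a split injection of $t'\times H_*(G_0)$ into $H_*(G_0)$.

Write $u=u'\beta$, where $\beta\in N$ has small support ending at $m(p)$ and slope $1/n$ there. By Lemma \ref{setup} b), $u'$ is trivial on a neighbourhood of $[m(p),m(q)]$. Let $w\in H_*(N(J)\times\langle g\rangle)$. Expand $\Theta(t'\times w)$ into four terms, using $u=u'\beta$ and $t'=t_Lt_R$. Each of $\varphi^2(t_L)$, $\varphi^2(t_R)$ lies in a perfect group $N(J')$, with $J'$ a small neighbourhood of its support. Hence three terms vanish, and
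$$\Theta(t'\times w)=\beta\times\varphi^2(t_L)\times\varphi_*^2(w).$$
Under $H_*(G_0)\simeq H_*(N)\otimes H_*(\langle\varphi^2(g)\rangle)$ this is the map of Lemma \ref{gv}, with $c=m(p)$, tensored with the identity.
\end{proof}

\section{Normal generators of a kernel}\label{kernel}

Let $R=\Z[G/L]=\Z[g^{\pm1}]$ and $I=(g-1)R$. For a finitely generated $R$-module $X$ and a prime $\fp$, let $\mu_\fp(X)$ be the minimal number of generators of $X_\fp$. We say that $X$ is \emph{$d$-small} if
$$\mu_\fp(X)+\dim R/\fp\leq d\quad\hbox{ whenever } X_\fp\neq0\hbox{ and } g-1\notin\fp.$$

\begin{lemma}\label{swan}
Let $X$ be $d$-small and let $X/IX$ be generated by $d$ elements. Let $X'$ be a submodule and $c_1,\ldots,c_d\in X$, with $X=X'+IX=X'+\sum Rc_i$. Then there are $y_i\in X'$ such that the elements $c_i+y_i$ generate $X$.
\end{lemma}

\begin{proof}
After adding elements of $X'$, the $c_i$ generate $X/IX$. For $k=1,\ldots,d$ in turn we add to $c_k$ an element of $IX'_k$, where $X_k'=X'+\sum_{i>k}Rc_i$, so that $X_k=X/\sum_{i\leq k}Rc_i$ becomes $(d-k)$-small.

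Suppose $X_{k-1}$ is $(d-k+1)$-small. A prime $\fp$ at which the defining inequality is an equality is minimal in the closed set of primes $\fp'$ with $\mu_{\fp'}(X_{k-1})\geq\mu_\fp(X_{k-1})$. So there are finitely many such primes $\fp_1,\fp_2,\ldots$, and we order them with $\fp_i\not\subseteq\fp_l$ for $i<l$. Treat them in this order. If $c_k$ vanishes in the fibre of $X_{k-1}$ at $\fp_l$, then some $y\in X'_k$ does not. Add $ry$ to $c_k$, where $r\in I\fp_1\cdots\fp_{l-1}\setminus\fp_l$. In the end $c_k$ is non-zero in all these fibres, so $X_k$ is $(d-k)$-small.

Now $X_d$ is supported on primes containing $I$ and $X_d=IX_d$, so $X_d=0$. The additions of multiples of $c_i$ to $c_k$ for $i>k$ form a unitriangular substitution, which can be undone without changing the submodule generated.
\end{proof}

The next proposition will be applied both to relators and to higher syzygies. Let $\pi:E\to G$ be an epimorphism whose kernel $K$ is the normal closure of a finite set. Let $\Phi$ be an endomorphism of $E$ with $\pi\Phi=\varphi\pi$. Fix lifts of $t$ and $a$, denoted by the same letters. Put $u=\Phi(t)^{-1}t$ and $E_L=\pi^{-1}(L)$. Then $X=K/[K,E_L]$ is a finitely generated $R$-module, and $X/IX=K/[K,E]$.

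\begin{prop}\label{merge}
Suppose that $d>r\geq0$ and
\begin{enumerate}
\item[(i)] $\Phi^2(e)=t\Phi(e)t^{-1}$ for all $e\in E$;
\item[(ii)] in $E/\ker\Phi$ the image of $E_L$ is generated by $u$, $aua^{-1}$ and elements centralising the image of $K$;
\item[(iii)] $E$ is generated by $t$, $\Phi(E)$ and elements $c_1,\ldots,c_r\in K$;
\item[(iv)] $X$ is $d$-small, and $K/[K,E]$ is generated by $d$ elements and is equal to the image of $\Phi(K)$.
\end{enumerate}
Then $K$ is the normal closure of $d$ elements.
\end{prop}

\begin{proof}
By (i), $t\Phi^2(e)t^{-1}=\Phi^3(e)=\Phi(t)\Phi^2(e)\Phi(t)^{-1}$, so $u$ centralises $\Phi^2(E)$. Put $K_0=K$ and $K_{i+1}=[K_i,E_L]$. Since $\Phi(E_L)\leq E_L$, we have $\Phi(K_i)\leq K_i$. Call a finite set $Y\subseteq K$ \emph{good} if $\Phi(K_i)\leq\nc{\Phi(Y)}$ for some $i$.

\smallskip
1. \emph{For every $y\in K$ there is $y^*\in K$ such that $\{y^*\}$ is good and $\Phi(y^*)\equiv\Phi(y)$ modulo $K_1$.}

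Let $q_1,\ldots,q_h\in K_1$ be the commutators of finitely many normal generators of $K$ with $u$ and with $aua^{-1}$. By (ii), $K_1\leq\nc{q_1,\ldots,q_h}\ker\Phi$. So $Y=\{y,q_1,\ldots,q_h\}$ is good. Given any good set of this form with $h\geq1$ and all $q_l\in K_1$, put
$$y'=\Phi^2(y)\cdot a\Phi^2(q_h)a^{-1},\qquad Y'=\{y',\Phi^2(q_1),\ldots,\Phi^2(q_{h-1})\}.$$
By (i), and as $t\in E_L$, we have $\Phi(y')\equiv\Phi^3(y)\equiv\Phi(y)$ modulo $K_1$. By induction on $h$ it suffices to show that $Y'$ is good.

Work in $E/\nc{Y'}\ker\Phi$. There $\Phi^2(y)=a\Phi^2(q_h)^{-1}a^{-1}$ commutes with both $u$ and $aua^{-1}$. By (ii), $E_L$ centralises this element, and hence its normal closure. That closure contains $\Phi^2(Y)$, hence $\Phi(Y)$ by (i), hence some $\Phi(K_i)$. So $\Phi(K_{i+1})$ is trivial in this quotient. Applying $\Phi$ gives $\Phi^2(K_{i+1})\leq\nc{\Phi(Y')}$ in $E$. By (i), $Y'$ is good.

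\smallskip
2. An element of $\langle t,\Phi(E)\rangle$ has the form $t^{-i}\Phi(e)t^l$. If it lies in $K$, then $i=l$ (apply $\lambda\pi$) and $e\in K$. So, by (iii), $K$ is normally generated by $\Phi(K)$ and the $c_i$. The image $X'$ of $\Phi(K)$ in $X$ is a submodule, because $\varphi(G)$ maps onto $G/L$. Put $c_i=1$ for $r<i\leq d$. Lemma \ref{swan} gives $y_i\in K$ such that the elements $c_i\Phi(y_i)$, $1\leq i\leq d$, generate $X$. By step 1 we may assume that $\{y_d\}$ is good.

\smallskip
3. Pass to the quotient of $E$ by these $d$ elements, and let $\overline K$ be the image of $K$. We show that $\overline K=1$. The quotient is generated by the images of $t$ and $\Phi(E)$, so $\overline K$ is the image of the ascending union $\bigcup_lt^{-l}\Phi(K)t^l$. Let $P$ be the image of $\bigcup_lt^{-l}\Phi(E_L)t^l$. It contains $\overline K$, and it maps onto $N$ by Lemma \ref{setup} a).

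Since $c_d=1$ and $\{y_d\}$ is good, some $\Phi(K_i)$ has trivial image. So the $i$-fold commutator $[\overline K,P,\ldots,P]$ is trivial. Thus $\overline K$ is nilpotent and $N$ acts nilpotently on $\overline K^{ab}$. As $N$ is perfect, it acts trivially. The $G/N$-module $\overline K^{ab}$ is generated by the image of $\Phi^2(K)$, which $u$ fixes. So $L=\langle N,u\rangle$ acts trivially too. Hence $\overline K^{ab}$ is the quotient of $X$ by the elements $c_i\Phi(y_i)$, which is zero. Being nilpotent, $\overline K$ is trivial.
\end{proof}

\section{Proof of Theorem A}

Let $n\geq4$. We construct a $K(G,1)$ with $b_j$ cells in each dimension $j$.

\subsection{Two observations}
By (\ref{sb}), $s_0=s_1=1$ and $s_j=(n-1)s_{j-1}+(-1)^j\gamma_j$, where $\gamma_j=\binom{n-3+j}{j}$. In particular $s_2=\binom n2\geq6$. We claim that
\begin{equation}\label{ineq}
s_j\geq2s_{j-1}+s_{j-2}+1\quad\hbox{ for } j\geq2 .
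\end{equation}
Argue by induction. For even $j$ we have $s_j\geq3s_{j-1}+1$ and $s_{j-1}\geq s_{j-2}$. For odd $j$,
$$s_j-2s_{j-1}=(n-3)(n-1)s_{j-2}+(n-3)\gamma_{j-1}-\gamma_j\geq3s_{j-2}-1\geq s_{j-2}+1 .$$
Here we used that $(n-3)\gamma_{j-1}-\gamma_j=-1$ if $n=4$, while $\gamma_j/\gamma_{j-1}\leq n/3\leq n-3$ if $n\geq5$.

Next let $C_j\to\cdots\to C_0\to\Z\to0$ be exact, with $C_i$ a free $\Z G$-module of rank $b_i$, and let $M=\ker(\partial:C_j\to C_{j-1})$. Then $M$ is finitely generated. Extend $C$ to a free resolution. Since $H_i(G)$ is free of rank $b_i$, the differentials of $\Z\otimes_GC$ vanish in degrees up to $j+1$. So, with $I_G$ the augmentation ideal and subscripts denoting coinvariants,
\begin{equation}\label{tight}
(C_j)_G=H_j(G),\qquad M\subseteq I_GC_j,\qquad M_G=H_{j+1}(G).
\end{equation}
By Lemma \ref{product}, $g-1$ annihilates $H_*(L)$. Hence $C_L$ becomes split exact on localising at a prime $\fp$ with $g-1\notin\fp$. For such $\fp$,
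\begin{equation}\label{local}
(M_L)_\fp\hbox{ is free of rank } b_j-b_{j-1}+\cdots\pm b_0=s_j .
\end{equation}

\subsection{The presentation}
Let $E_0$ be free on $a,a'$. By Lemma \ref{setup} c) it maps onto $G$ by $a\mapsto a$, $a'\mapsto\varphi(a)$; let $K^0$ be the kernel. Choose a word $t\in E_0$ representing $t$. Lift $\varphi$ to $E_0$ by
$$\Phi(a)=a',\qquad\Phi(a')=ta't^{-1},$$
and put $u=\Phi(t)^{-1}t$ and $o=\Phi^2(a')\,t\Phi(a')^{-1}t^{-1}\in K^0$. Modulo $\nc o$ the identity $\Phi^2(e)=t\Phi(e)t^{-1}$ holds for both generators, hence for all $e$. So $\nc{o,\Phi(o)}$ is $\Phi$-invariant, and it contains all commutators $[u,\Phi^2(e)]$. By Hopf's formula $K^0/[K^0,E_0]=H_2(G)$, and these commutators represent the classes in $\Theta H_1(G)$.

The subgroup $\Lambda=\langle u,aua^{-1}\rangle$ of $E_0$ maps onto $L$. So we can choose elements $\nu_1,\nu_2,\nu_3\in K^0$ in the cosets
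$$a^2ua^{-2}\Lambda,\qquad a^{-1}ua\Lambda,\qquad a'a^{-1}\Lambda$$
respectively. Modulo the $\nu_i$, the subgroup $\Lambda$ is normal with cyclic quotient generated by $a$, so it is the whole preimage of $L$.

We may multiply each $\nu_i$ by any element of $K^0\cap\Lambda$. By Hopf's formula such elements represent all classes in the image of $H_2(L)$, which contains $H_2(N)=H_2(G_0)$. By Proposition \ref{theta} we can thus make the classes of the $\Phi(\nu_i)$ part of a basis of $H_2(G)/\Theta H_1(G)\simeq\Z^{b_2-2}$.

Let $E$ be the quotient of $E_0$ by the five relators $o,\Phi(o),\Phi(\nu_1),\Phi(\nu_2),\Phi(\nu_3)$. Then $\Phi$ descends to $E$. We check the hypotheses of Proposition \ref{merge} with $r=1$ and $d=b_2-5=s_2-4\geq2$.

Condition (i) is clear, and (ii) holds because the $\nu_i$ lie in $\ker\Phi$. Since $G=\langle t,\varphi(G)\rangle$, there is $w\in\langle t,\Phi(E)\rangle$ with $c_1=aw^{-1}\in K$. As $a'\in\Phi(E)$, this gives (iii). By Proposition \ref{theta} and the choice of the $\nu_i$, the group $K/[K,E]$ is generated by $d$ elements and is the image of $\Phi(K)$.

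Finally $X$ is a quotient of $M_L$, where $M=(K^0)^{ab}\subseteq C_1=\Z G^2$ is the relation module. By (\ref{local}), $\mu_\fp(X)\leq1$ if $g-1\notin\fp$. The element $[u,\Phi^2(a')]$ vanishes in $X$. Its image in the free $R$-module $(C_1)_L$ is $1-g$ times the Fox gradient of $u$, which is non-zero because $u\neq0$ in $H_1(G)$. Hence $X$ is a torsion module, and so it is $2$-small.

Thus $G$ has a presentation with $b_1=2$ generators and $5+d=b_2$ relators, among which are $o$ and $\Phi(o)$.

\subsection{Higher dimensions}
Call an additive map $\psi$ of $G$-modules \emph{$\varphi$-linear} if $\psi(fc)=\varphi(f)\psi(c)$ for $f\in G$. We construct inductively, for $j\geq2$,
\begin{itemize}
\item an exact complex $C_j\to\cdots\to C_0\to\Z\to0$ with $C_i$ free of rank $b_i$;
\item a $\varphi$-linear chain map on $C_{\leq j-1}$, also written $\varphi$, lifting the identity of $\Z$;
\item a basis $\{e_i\}\sqcup\{e_i'\}\sqcup V$ of $C_j$, with $1\leq i\leq s_{j-1}$ and $\partial e_i'=\varphi\partial e_i$.
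\end{itemize}
Note that $|V|=s_j-s_{j-1}$. For $j=2$ we take the chain complex of the presentation above, the chain map induced by $\Phi$, and the cells $e_1,e_1'$ given by $o,\Phi(o)$.

Suppose these data are given for $j$, and let $M=\ker(\partial:C_j\to C_{j-1})$. Brackets denote homology classes, as in (\ref{tight}).

\smallskip
1. \emph{Extending $\varphi$.} The maps $\varphi^2$ and $t\varphi$ are both $\varphi^2$-linear. So there is a $\varphi^2$-linear homotopy $h$ on $C_{\leq j-1}$ with $\varphi^2-t\varphi=\partial h+h\partial$. Put
$$\varphi(e_i)=e_i',\qquad\varphi(e_i')=te_i'+h\partial e_i .$$
Both formulas commute with $\partial$. Define $\varphi$ on $V$ in any way that gives a chain map. Then $\varphi(M)\subseteq M$, and
$$o=\varphi^2-t\varphi-h\partial:C_j\to M$$
is $\varphi^2$-linear, with $o(e_i)=0$ and $o=\varphi^2-t\varphi$ on $M$.

Let $S\subseteq M$ be the submodule generated by the $2s_j$ elements
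\begin{equation}\label{structure}
o(e),\quad\varphi o(e),\qquad e\in\{e_i'\}\cup V .
\end{equation}
It contains $o(C_j)$ and $\varphi o(C_j)$. As $\varphi^2o(e)=t\varphi o(e)+o(o(e))$, it is $\varphi$-invariant. On $Q=M/S$ we have $\varphi^2=t\varphi$.

\smallskip
2. \emph{The coinvariants of $Q$.} The map $h'=\varphi(t)^{-1}(\varphi h-h\varphi)$ is a $\varphi^2$-linear homotopy on $C_{\leq j-1}$ with $\partial h'+h'\partial=(u-1)\varphi^2$. On $C_j$,
$$(u-1)\varphi^2-h'\partial=\varphi(t)^{-1}(\varphi o-o\varphi),$$
and this map takes values in $S$. Together $\varphi^2$ and $h'$ form a chain map over the homomorphism $\Z\times G\to G$, $(i,f)\mapsto u^i\varphi^2(f)$, defined on the tensor product of $C$ with the standard resolution for $\Z$. So the displayed map sends a basis element $e$ to an element of class $\pm\Theta[e]$. Hence the image of $S$ in $H_{j+1}(G)$ contains $\Theta H_j(G)$.

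We now adjust $\varphi$ on $V$. The classes $[e_i]-[e_i']$ lie in the kernel of $\varphi_*$ and span a direct summand of rank $s_{j-1}$. By Proposition \ref{theta} they span the kernel, which is the image of $1-\varphi_*$. So for $v\in V$ we have $\varphi_*[v]\equiv[v]$ modulo the $[e_i]$ and $[e_i']$.

Let $\kappa:C_j\to M$ be $\varphi$-linear and zero on all $e_i,e_i'$. Replacing $\varphi$ by $\varphi+\kappa$ preserves everything said so far. It changes $o(v)$ by
$$\varphi\kappa(v)+\kappa\varphi(v)+\kappa^2(v)-t\kappa(v).$$
Here $[\kappa\varphi(v)]=[\kappa(v)]$, and $[\kappa^2(v)]=0$ because $M\subseteq I_GC_j$. So $[o(v)]$ changes by $\varphi_*[\kappa(v)]$, which can be any element of $H_{j+1}(G_0)$. The group $H_{j+1}(G)/\Theta H_j(G)$ is free of rank $b_{j+1}-b_j\geq|V|$, and $H_{j+1}(G_0)$ maps onto it. We can therefore make the classes $[o(v)]$, $v\in V$, part of a basis of it. Then $Q_G$ is generated by
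$$d=b_{j+1}-b_j-|V|=s_{j+1}-s_j$$
elements, and is the image of $\varphi(Q)$.

\smallskip
3. \emph{$Q$ is generated by $\varphi(Q)$ and $b_j$ further elements.} For this step only, extend $C$ and $\varphi$ arbitrarily to a free resolution and a chain map. Let $P=\Z G\otimes_\varphi C$, a free resolution of $\Z[G/\varphi(G)]$. Define $\tau:P\to P$ by $\tau(f\otimes c)=ft^{-1}\otimes\varphi(c)$. By Lemma \ref{setup} a) and the exactness of the chain complex of the Bass--Serre tree, the mapping cone $T$ of $\tau-1$ is a free resolution of $\Z$. Here $T_i=P_i\oplus P_{i-1}$ and $\partial(y,y')=(\partial y+(\tau-1)y',-\partial y')$. The formulas
$$\psi(f\otimes c,0)=f\varphi(c),\qquad\psi(0,f\otimes c)=ft^{-1}h(c)$$
define a chain map $\psi:T_{\leq j}\to C_{\leq j}$. For $c\in C_j$ we have $\psi\partial(0,1\otimes c)=t^{-1}o(c)$. Hence $\psi\partial T_{j+1}\subseteq\Z G\varphi(M)+S$.

Choose a chain map $\theta:C\to T$ lifting the identity of $\Z$, and a homotopy $\sigma$ with $1-\psi\theta=\partial\sigma+\sigma\partial$ on $C_{\leq j-1}$. Then $\zeta=1-\psi\theta-\sigma\partial$ is a homomorphism $C_j\to M$. For $y\in M$ the cycle $\theta(y)$ is a boundary, and $y=\zeta(y)+\psi\theta(y)$. So $M=\zeta(C_j)+\Z G\varphi(M)+S$, as required.

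\smallskip
4. \emph{Generating $M$.} Apply Proposition \ref{merge} to $E=Q\rtimes G$, with $K=Q$, $\Phi(y,f)=(\varphi y,\varphi f)$ and $r=b_j$. Condition (i) comes from step 1. Condition (ii) holds because $L=\langle u,aua^{-1}\rangle$ and $Q$ is abelian. Condition (iii) is step 3. By (\ref{ineq}),
$$d=s_{j+1}-s_j\geq s_j+s_{j-1}+1=r+1 .$$
In particular $d\geq s_j+2$, so $X=Q_L$ is $d$-small by (\ref{local}), since $\dim R=2$. With step 2 this gives (iv).

Therefore $M$ is generated by the elements (\ref{structure}) and $d$ others, in total $2s_j+d=b_{j+1}$ elements. Let $C_{j+1}$ be free on these. The $s_j$ pairs in (\ref{structure}) provide the new pairs $e_i,e_i'$. This completes the induction.

\subsection{Conclusion}
Start with the presentation complex of $G$. For $j\geq2$, suppose a $j$-complex has been built whose universal cover has chain complex $C_{\leq j}$. That cover is $(j-1)$-connected, so the Hurewicz theorem identifies $\pi_j$ with $M$. Attach $(j+1)$-cells along the chosen generators of $M$. In the limit we obtain a $K(G,1)$ with $b_j$ cells in each dimension $j$.

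Now let $H$ have finite index in $F_n$. By Lemma \ref{reduction} it is an extension of such a group $G$ by $\Z^{n-2}$. By \cite[Thm.~7.1.10]{Geo}, an extension has a classifying space whose cells correspond to pairs of cells in given classifying spaces for the kernel and the quotient. Using the $(n-2)$-torus and (\ref{sb}), we get a $K(H,1)$ whose cells are counted by
$$(1+z)^{n-2}\sum_jb_jz^j=\frac{1+z}{1-(n-1)z}=1+\sum_{j\geq1}n(n-1)^{j-1}z^j .$$
By (\ref{series}) this is the Poincar\'e series of $H$, so no $K(H,1)$ has fewer cells in any dimension. This proves Theorem A.

The $2$-skeleton gives the presentation in the Corollary. By the Morse inequalities, $\chi_m(H)$ is at least the alternating sum of the Betti numbers up to degree $m$, which is $(n-1)^m$. Likewise $def(H)\leq rk\,H_1(H)-rk\,H_2(H)=n(2-n)$. Our complex attains these bounds, and the Corollary follows. \qed

\section{Proof of Theorem B}

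The homology of $H$ is given by (\ref{series}) with $r=n$. In particular $d(H)\geq n$.

Lift a basis of $H/N$ to elements $f,v_1,\ldots,v_{n-1}$ with $\lambda(f)>0$, all $\lambda(v_i)=0$ and $\rho(v_1)\neq0$. Choose $\epsilon>0$ such that $f(y)>y$ on $(0,\epsilon]$. As $v_1$ moves all points near $1$, after conjugating it by an element of $N$ we may assume that it moves all points of $[\epsilon,1)$. Lemma \ref{gen}, with $x$ close to $0$, gives $k\in N$ with $\langle f,[k,f]v_1\rangle\geq N$. So $f,[k,f]v_1,v_2,\ldots,v_{n-1}$ generate $H$.

Finally let $n=2$. The group $H_0=H\cap F_2[1/2,1]$ consists of the elements of $F_2[1/2,1]$ on which $\rho$ is divisible by a fixed positive integer. Such a subgroup is isomorphic to $F$ \cite{BW}. Choose $f\in H$ such that $\lambda(f)$ is the positive generator of $\lambda(H)$. After conjugation we may assume that $f(y)>y$ on $(0,1/2]$. Then $fH_0f^{-1}\leq H_0$ and $\bigcup_if^{-i}H_0f^i=H\cap\ker\lambda$. So $H$ is an ascending HNN extension of $H_0$. By \cite{BG} there is a $K(F,1)$ with one vertex and two cells in each positive dimension. The corresponding mapping torus is a $K(H,1)$ with $1,3,4,4,\ldots$ cells. \qed

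\end{document}
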